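\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\oqm}{\cO_q(M_{m,n})}
\newcommand{\oqg}{\cO_q(G_{m,n})}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\proof}{\noindent\textit{Proof: }}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The maximal order property for torus-invariant prime factors of
quantum matrices and quantum grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
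\maketitle

\begin{abstract}
We give a criterion for the ring obtained by adjoining one fraction to a
maximal order to be a maximal order. It implies that every torus-invariant
prime factor of a CGL extension, and in particular of generic quantum
matrices, is a maximal order. We then prove, for every field and every
$q\neq0$, that the factor of quantum matrices attached to any Cauchon diagram
and the factor of the quantum grassmannian attached to any positroid are
domains and maximal orders. When $q^2\ne1$, this covers every domain obtained
from quantum matrices by setting quantum minors equal to zero.
\end{abstract}

\section*{Introduction}

Fix a field $\K$, a scalar $q\in\K^*$ and positive integers $m,n$. The algebra
$\oqm$ of \textbf{quantum matrices} has generators $X_{ij}$, for $1\le i\le m$
and $1\le j\le n$, and relations
\begin{equation}\label{rel}
\begin{aligned}
X_{ij}X_{il}&=qX_{il}X_{ij}, & X_{ij}X_{kj}&=qX_{kj}X_{ij},\\
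X_{il}X_{kj}&=X_{kj}X_{il}, &\quad
X_{ij}X_{kl}-X_{kl}X_{ij}&=(q-q^{-1})X_{il}X_{kj},
\end{aligned}
\end{equation}
where $i<k$ and $j<l$. The \textbf{quantum minor} on rows
$I=\{i_1<\dots<i_r\}$ and columns $J=\{j_1<\dots<j_r\}$ is
\[
[I|J]=\sum_{w\in S_r}(-q)^{\ell(w)}X_{i_1j_{w(1)}}\cdots X_{i_rj_{w(r)}}.
\]
For $m\le n$, the $m\times m$ quantum minors generate the \textbf{quantum
grassmannian} $\oqg$. The torus $\cH=(\K^*)^{m+n}$ acts by rescaling rows and
columns. Whenever a torus $\cH$ acts on an algebra, an \textbf{$\cH$-prime}
means an $\cH$-stable prime ideal.

A noetherian domain $B$ is a \textbf{maximal order} if no ring $T$ with
$B\subsetneq T\subseteq\Frac B$ satisfies $aTb\subseteq B$ for nonzero
$a,b\in B$. Lenagan and Rigal \cite{LR1}, building on \cite{R}, proved this
property for the quantum determinantal rings, in which all quantum minors of
one size vanish, when $\K=\mathbb{C}$ and $q$ is transcendental. They removed
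both hypotheses in \cite{LR3}, where they also treated quantum Schubert
varieties in the grassmannian. The generalised quantum determinantal rings, of
which there is one for each quantum minor, were settled in \cite{LR4}. For
quantum Richardson varieties in the grassmannian, see Rigal and Zadunaisky
\cite[Remark 5.2.8]{RZ}.

When $q$ is not a root of unity, all these rings are factors by $\cH$-primes,
but they account for few of them. The $\cH$-primes of $\oqm$ correspond to
Cauchon diagrams \cite{C2}; for $m=n=4$ there are $6902$ diagrams and only $69$
quantum minors. We treat the whole family, and prove the following.
\begin{itemize}
\item Every $\cH$-prime factor of every CGL extension is a maximal order and a
Cohen--Macaulay module (Theorem~\ref{cgl}). For parameters that are not roots
of unity, this applies to quantum matrices and to all quantum Schubert cell
algebras.
\item For every $\K$ and $q$, the factor of $\oqm$ by the quantum minors
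attached to any Cauchon diagram is a domain, a maximal order and a
Cohen--Macaulay module (Theorem~\ref{matrices}). If $q^2\ne1$, every completely
prime ideal generated by quantum minors arises in this way
(Theorem~\ref{converse}).
\item For every $\K$ and $q$, the factor of $\oqg$ by the quantum minors that
vanish classically on a positroid variety is a domain and a maximal order
(Theorem~\ref{positroid}). Launois, Lenagan and Nolan \cite{LLN} showed that it
is a domain when $q$ is transcendental.
\end{itemize}

The method is to add the generators one at a time. In the only difficult case,
the new generator is a fraction of the earlier ones, and Theorem~\ref{fraction}
applies. This induction is a noncommutative relative of Knutson's use of
geometric vertex decomposition for Schubert varieties \cite{Kn}. We rely on the
work of Goodearl and Letzter \cite{GLet} and Cauchon \cite{C1} on $\cH$-primes,
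and on Casteels' path model and Gr\"obner bases \cite{Ca1,Ca2}. Cauchon's
algorithm has previously been used at roots of unity in \cite{H,LLoR}.

\section{Adjoining a fraction to a maximal order}\label{s1}

We need three known facts about a noetherian domain $B$ with $Q=\Frac B$.
\begin{itemize}
\item[(M1)] $B$ is a maximal order if and only if, for each nonzero ideal $M$,
every $z\in Q$ with $zM\subseteq M$ or $Mz\subseteq M$ lies in $B$. The same
then holds for each nonzero sub-bimodule $M$ of $Q$ that is finitely generated
on both sides \cite[5.1.4]{McCR}.
\item[(M2)] If $B$ is a maximal order and $\sigma$ is an automorphism, then
$B[x;\sigma,\delta]$ and $B[x^{\pm1};\sigma]$ are maximal orders
\cite[V.2.5, IV.2.1]{MR}.
\item[(M3)] Let $u\ne0$ be normal in $B$, with $bu=u\tau(b)$. If $B[u^{-1}]$ is
a maximal order and $uB$ is a finite intersection of $\tau$-stable completely
prime ideals, then $B$ is a maximal order \cite[Lemma 1.1]{R}.
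\end{itemize}

In this section, $B$ is a noetherian domain and a maximal order, $\sigma$ is an
automorphism of $B$, and $d$ is a nonzero element of $Q$ such that
\[
\delta(b):=db-\sigma(b)d\in B\qquad\text{for all }b\in B.
\]
This hypothesis is left-right symmetric. The subring $S=B[d]$ of $Q$ is the
image of $B[x;\sigma,\delta]$ under $x\mapsto d$, so it is noetherian. Let
$\fn$ be the kernel of this map. Put $M=B+Bd=B+dB$ and $M^0=B$. Then $S$ is the
union of the bimodules $M^k=\sum_{i\le k}d^iB=\sum_{i\le k}Bd^i$.

For $b\in B$, (M1) gives
\[
db\in B\iff Mb\subseteq B\iff MbM\subseteq M\iff bM\subseteq B\iff bd\in B.
\]
Such elements $b$ form a nonzero ideal $L$ of $B$, the \textbf{conductor} of
$d$. Since $db-\sigma(b)d\in B$, we have $\sigma(L)=L$.

\begin{lemma}\label{cond}
(i) If $k\ge1$, $b\in B$ and $d^kb\in M^{k-1}$, then $b\in L$.

\noindent(ii) The leading coefficients of the nonzero elements of $\fn$ are
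exactly the nonzero elements of $L$, and $\fn=(x-d)L\,B[x;\sigma,\delta]$
inside $Q[x;\sigma,\delta]$.

\noindent(iii) $B\cap dS=dL$.

\noindent(iv) If $s\in S$ and $sL\subseteq dS$, then $s\in dS$.
\end{lemma}

\proof (i) We have $M^{k-1}(Mb)=M^{k-1}b+Bd^kb\subseteq M^{k-1}$. So
$Mb\subseteq B$ by (M1).

(ii) If $b\in L$, then $(x-d)b\in\fn$. Conversely, a nonzero $f\in\fn$ has
leading term $x^kb$ with $k\geq1$, and $b\in L$ by (i). Subtracting
$(x-d)\sigma^{k-1}(b)x^{k-1}$ lowers the degree of $f$, and we conclude by
induction. As $\sigma(L)=L$, the side on which coefficients are written does
not matter.

(iii) Let $s\in S$ with $ds\in B$, and take $k$ minimal with $s\in M^k$.
Suppose that $k\ge1$, and write $s=d^kb+s'$ with $b\in B$ and $s'\in M^{k-1}$.
Then $d^{k+1}b\in M^k$, so $b\in L$. Hence $d^kb=d^{k-1}(db)\in M^{k-1}$,
contrary to minimality. Thus $s\in B$, and so $s\in L$. The other inclusion is
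clear.

(iv) Since $S=B+dS$, we may assume that $s\in B$. By (iii), $sL\subseteq dL$.
Thus $d^{-1}sL\subseteq L$, and $d^{-1}s\in B$ by (M1). \qed

\begin{theorem}\label{fraction}
Suppose that the powers of $d$ form a left and right Ore set in $S$, and that
$S[d^{-1}]$ is a maximal order. Then $S$ is a maximal order.
\end{theorem}

\proof Let $I$ be a nonzero ideal of $S$ and let $z\in Q$ satisfy
$Iz\subseteq I$. By (M1) and symmetry, it suffices to show that $z\in S$.

Since $S$ is noetherian, $S[d^{-1}]I$ is a two-sided ideal of $S[d^{-1}]$
\cite[2.1.16]{McCR}. It is stable under right multiplication by $z$, so
$z\in S[d^{-1}]$. Write $z=d^{-k}s$ with $s\in S$ and $k\ge0$ minimal.

The ideal $I_0=I\cap B$ of $B$ is nonzero because $S\subseteq Q$. The left
$B$-module $I_0z\subseteq S$ is finitely generated, so it lies in some $M^j$.
As $M^jL^j\subseteq B$, we obtain $I_0zL^j\subseteq I\cap B=I_0$. Therefore
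$zL^j\subseteq B$ by (M1).

If $k\ge1$, it follows that $sL^j\subseteq d^kB\subseteq dS$. Applying
Lemma~\ref{cond}(iv) $j$ times gives $s\in dS$, which contradicts the choice of
$k$. So $k=0$. \qed

\section{$\cH$-prime factors of CGL extensions are maximal orders}\label{s2}

Let $A$ be a noetherian domain and $R=A[x;\sigma,\delta]$, with $\sigma$ an
automorphism. Let $P$ be a completely prime ideal of $R$ such that $I=P\cap A$
satisfies $\sigma(I)=I$. Then $\delta(I)\subseteq I$. Put $B=A/I$ and $S=R/P$,
and let $d$ be the image of $x$ in $S$. We say that $P$ has
\begin{itemize}
\item \textbf{type 1} if $P=IR$, so that $S=B[x;\sigma,\delta]$;
\item \textbf{type 2} if $x\in P$, so that $S=B$;
\item \textbf{type 3, with partner $J$}, if $J\supseteq I$ is a $\sigma$-stable
completely prime ideal of $A$, if $0\ne d\in\Frac B$ and
$J/I=\{b\in B:db\in B\}$, and if the powers of $d$ form an Ore set in $S$ with
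$S[d^{-1}]\cong(A/J)[x^{\pm1};\sigma]$.
\end{itemize}
For a factor $E$ of a $\K$-algebra $A$, set $\mu_A(E)=\pd_AE+\GK E$. We use
right modules; the arguments for left modules are symmetric.

\begin{proposition}\label{step}
Let $A$ be a $\K$-algebra generated by a finite dimensional $\sigma$-stable
subspace, and let $P$ have one of the three types. Put $J=I$ in types 1 and 2.
If $A/I$ and $A/J$ are maximal orders, then so is $S$, and
\[
\mu_R(S)\le1+\max\{\mu_A(A/I),\mu_A(A/J)\}.
\]
\end{proposition}

\proof The first assertion follows from (M2) and Theorem~\ref{fraction}.

By the hypothesis on $\sigma$, the skew polynomial and skew Laurent extensions
in question raise Gelfand--Kirillov dimension by at most one (compare
\cite[Lemma 1.3]{LR1}). In type 1 we have $S=B\otimes_AR$, so
$\pd_RS\le\pd_AB$. In type 2 we have $\GK S=\GK B$ and $\pd_RS\le\pd_AB+1$
\cite[7.5.2]{McCR}. This settles these two types.

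In type 3, the conductor $L=J/I$ is a nonzero ideal of the domain $B$. So, by
\cite[Proposition 3.15]{KL},
\[
\GK S\le\GK(A/J)+1\le\GK B.
\]
Lemma~\ref{cond}(ii) shows that $P/IR\cong L\otimes_AR$ as right $R$-modules.
The exact sequences
\[
0\to L\otimes_AR\to B\otimes_AR\to S\to0,\qquad 0\to L\to B\to A/J\to0
\]
then give $\pd_RS\le\max\{\pd_AB+1,\pd_A(A/J)\}$. The two estimates together
prove the inequality. \qed

A \textbf{CGL extension} of length $N$ is an algebra
\[
R=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\]
with a rational action of a torus $\cH=(\K^*)^r$ by automorphisms, subject to
three conditions. The $x_k$ are eigenvectors; the $\delta_k$ are locally
nilpotent; and for each $k$ some $h_k\in\cH$ acts as $\sigma_k$ on
$x_1,\dots,x_{k-1}$ and multiplies $x_k$ by a scalar $\lambda_k$ that is not a
root of unity. All $\cH$-primes of $R$ are completely prime \cite{GLet}.

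Write $R=A[x;\sigma,\delta]$ with $x=x_N$, and put $h=h_N$ and
$\lambda=\lambda_N$. Applying $h$ to $xa=\sigma(a)x+\delta(a)$ gives
$\sigma\delta=\lambda\delta\sigma$. By \cite[Section 2]{C1}, the powers of $x$
form an Ore set, and there is an $\cH$-equivariant isomorphism
\begin{equation}\label{theta}
\theta:A[x^{\pm1};\sigma]\longrightarrow R[x^{-1}],\qquad
\theta(x)=x,\quad\theta(a)\in a+\sum_{i\ge1}Ax^{-i}\quad(a\in A).
\end{equation}
Apart from the identification of the conductor, the next result is essentially
contained in \cite{GLet,C1}.

\begin{proposition}\label{types}
Let $P$ be an $\cH$-prime of $R$ such that $B=A/(P\cap A)$ is a maximal order.
If $P$ has neither type 1 nor type 2, then it has type 3. Its partner $J$ is an
$\cH$-prime of $A$, and $P[x^{-1}]=\theta(J[x^{\pm1}])$.
\end{proposition}

\proof We begin with an observation. Suppose that an automorphism $h$ of an
algebra $E[y^{\pm1};\sigma]$ acts as $\sigma$ on $E$ and sends $y$ to
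$\lambda y$. Then $f\mapsto y^{-1}h(f)y$ acts on $Ey^i$ as the scalar
$\lambda^i$. These scalars are distinct, so every $h$-stable ideal has the form
$J[y^{\pm1}]$ for an ideal $J$ of $E$.

Since $x\notin P$, the ideal $P[x^{-1}]$ is completely prime and $\cH$-stable.
By the observation, it equals $\theta(J[x^{\pm1}])$ for an $\cH$-prime $J$ of
$A$. Hence $S[d^{-1}]\cong(A/J)[x^{\pm1};\sigma]$.

Next we show that $d\in Q=\Frac B$. As $P\ne IR$, the ideal $P/IR$ extends to a
nonzero, $h$-stable, completely prime ideal $P'$ of the localisation
$Q[x;\sigma,\delta]$. Let $p=x^k+cx^{k-1}+\cdots$ be its monic element of least
degree, so that $k\ge1$. Minimality gives $h(p)=\lambda^kp$ and
$pb=\sigma^k(b)p$ for $b\in Q$. Put $e=-c/(1+\lambda+\dots+\lambda^{k-1})$.
Comparing coefficients of $x^{k-1}$ in these two equations gives
\[
\sigma(e)=\lambda e,\qquad\delta(b)=eb-\sigma(b)e\quad(b\in Q).
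\]
So $y=x-e$ satisfies $Q[x;\sigma,\delta]=Q[y;\sigma]$ and $h(y)=\lambda y$. If
$y\notin P'$, then $P'$ extends to a nonzero proper $h$-stable ideal of
$Q[y^{\pm1};\sigma]$, which the observation rules out. Thus $y\in P'$ and
$d=e$.

Finally, $\theta$ preserves leading terms, by (\ref{theta}). So the leading
coefficients of the elements of $P$ form the ideal $J$. Therefore $J\supseteq
I$, and the leading coefficients of the elements of $P/IR$ form $J/I$. By
Lemma~\ref{cond}(ii), $J/I$ is the conductor of $d$. \qed

\begin{theorem}\label{cgl}
Let $R$ be a CGL extension of length $N$ and let $P$ be an $\cH$-prime of $R$.
Then $R/P$ is a maximal order, and $\pd_R(R/P)+\GK(R/P)\le N$.
\end{theorem}

\proof This is trivial for $N=0$. Propositions~\ref{types} and~\ref{step}
provide the inductive step. \qed

The algebra $R$ is Auslander regular and Cohen--Macaulay of dimension $N$
\cite{GLa}, so $\operatorname{Ext}^i_R(R/P,R)=0$ for $i<N-\GK(R/P)$. The
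inequality is therefore an equality, and just one of these Ext groups is
nonzero. That is, $R/P$ is a \textbf{Cohen--Macaulay module}.

Invariance of $P$ cannot be dropped. The factor of $\cO_q(M_{2,2})$ by
$X_{12}$, $X_{21}$ and $X_{11}^2-X_{22}^3$ is the coordinate ring of a cuspidal
curve.

\section{Specialisation of the parameter}\label{s3}

From now on, $\K$ and $q\in\K^*$ are arbitrary. Let $t$ be an indeterminate,
and put
\[
\pi=t-q,\qquad\Lambda=\K[t]_{(\pi)},\qquad F=\K(t).
\]
For a torsion-free $\Lambda$-algebra $E$, write $E_F=E\otimes_\Lambda F$ and
$\ol E=E/\pi E$. For an ideal $P$ of $E_F$, write $P^\circ=P\cap E$, and let
$\ol P$ be the image of $P^\circ$ in $\ol E$. We shall show that the three
types survive the passage from $P$ to $\ol P$.

Let $Y$ be a Young diagram in the $m\times n$ rectangle. Let $\cO(Y)$ be the
$\Lambda$-algebra generated by the $X_{ij}$ with $(i,j)\in Y$, subject to
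(\ref{rel}) with $t$ in place of $q$. Then $\cO(Y)_F$ is a CGL extension, with
the variables in lexicographic order. Give $X_{ij}$ the weight
$e_i+e_{m+j}\in\Z^{m+n}$, and let $(\,,\,)$ be the standard inner product. The
$\cH$-stable ideals are the graded ideals.

Let $(r,s)$ be the last box of $Y$. Put $x=X_{rs}$, and let $\chi$ be its
weight. Then $R=\cO(Y)$ equals $A[x;\sigma,\delta]$, where
$A=\cO(Y\setminus\{(r,s)\})$. The automorphism $\sigma$ multiplies elements of
weight $\beta$ by $t^{-(\chi,\beta)}$. For $i<r$ and $j<s$ we have
\begin{equation}\label{explicit}
\delta(X_{ij})=(t^{-1}-t)X_{is}X_{rj},\qquad
\theta(X_{ij})=X_{ij}-X_{is}x^{-1}X_{rj},
\end{equation}
while the other generators are killed by $\delta$ and fixed by $\theta$. Since
$\delta^2$ kills every generator, the powers of $x$ form an Ore set in $R$. By
(\ref{explicit}), $\theta$ and $\theta^{-1}$ are defined over $\Lambda$. So
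(\ref{theta}) holds over $\Lambda$, and also modulo $\pi$.

In the next two lemmas, $P$ is an $\cH$-prime of $R_F$ of type 3, with
$I=P\cap A_F$ and with partner $J$ as in Proposition~\ref{types}. \emph{We
assume that $\ol A/\ol I$ and $\ol A/\ol J$ are domains and maximal orders.}
Put $B=A/I^\circ$ and $S=R/P^\circ=B[d]$.

The ring $B[\pi^{-1}]$ is a maximal order by Theorem~\ref{cgl}, and $\ol B$ is
a domain. So $B$ is a maximal order by (M3). Intersecting
$P[x^{-1}]=\theta(J[x^{\pm1}])$ with $R[x^{-1}]$ gives
$P^\circ[x^{-1}]=\theta(J^\circ[x^{\pm1}])$, whence
\begin{equation}\label{intloc}
S[d^{-1}]\cong(A/J^\circ)[x^{\pm1};\sigma].
\end{equation}
As in the last paragraph of the proof of Proposition~\ref{types}, the conductor
of $d$ in $B$ is $L=J^\circ/I^\circ$.

The weight spaces of $B$ are finitely generated over $\Lambda$, and $\ol B$ is
a domain. Hence the $\pi$-adic order is a valuation $v$ on $B$, and it extends
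to $\Frac B$. Its valuation ring $V$ satisfies $\pi V\cap B=\pi B$ and
$V/\pi V=\Frac\ol B$. The ideal $L$ is nonzero and graded, and $B/L$ is
torsion-free. So we can fix a homogeneous $b\in L\setminus\pi B$, of weight
$\beta$ say. Then $db\in B$ has weight $\beta+\chi$.

\begin{lemma}\label{unit}
We have $v(d)=0$.
\end{lemma}

\proof Since $db\in B$ and $v(b)=0$, we have $v(d)\ge0$. Suppose that
$v(d)>0$. Then $d=\pi u$ with $u=ab^{-1}$, where $a\in B$ has weight
$\beta+\chi$.

By (\ref{rel}), elements $f,g\in B$ of weights $\alpha,\alpha'$ satisfy
$fg\equiv t^{(\alpha,\alpha')}gf$ modulo $(t^2-1)B$. As $b$ is a unit of $V$,
it follows that
\[
ug-\sigma(g)u\in(t^2-1)V\qquad(g\in B).
\]
(This says nothing if $q^2\ne1$.) Hence $\delta(g)\in\pi(t^2-1)V$. By
(\ref{explicit}), the image of $X_{is}X_{rj}$ lies in $\pi B$ whenever $i<r$
and $j<s$. Since $\ol B$ is a domain, the image of one of the two factors lies
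in $\pi B$. That image spans its own weight space over $\Lambda$, so it is
zero. Thus $\delta=0$ on $B$.

We now have $dg=\sigma(g)d$ for all $g\in B$. Taking $g=b$ gives
$d^2b=t^{-(\chi,\beta)}dbd$, while taking $g=db$ gives
$d^2b=t^{-(\chi,\beta)-2}dbd$. This is impossible, as $dbd\ne0$. \qed

\begin{lemma}\label{special}
The ideal $\ol P$ is completely prime and has type 3, with
$\ol P\cap\ol A=\ol I$ and partner $\ol J$.
\end{lemma}

\proof Let $\bar d\in\Frac\ol B$ be the residue of $d$. It is nonzero by
Lemma~\ref{unit}, and Section~\ref{s1} applies to $\ol B$ and $\bar d$. The
nonzero elements $\bar b$ and $\bar d\,\bar b$ have weights $\beta$ and
$\beta+\chi$. So if $\bar d$ belonged to the graded domain $\ol B$, it would
have weight $\chi$. But $A$ has no nonzero element of that weight. Thus
$\bar d\notin\ol B$.

The conductor of $\bar d$ contains the nonzero completely prime ideal
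$\ol L=\ol J/\ol I$. Suppose that it also contains some $c\notin\ol L$. For
$l\in\ol L$ we have $\bar dl\in\ol B$ and $c(\bar dl)=(c\bar d)l\in\ol L$, so
$\bar dl\in\ol L$. Then (M1) gives $\bar d\in\ol B$, a contradiction. Hence the
conductor is exactly $\ol L$.

The map $S\subseteq V\to V/\pi V$ induces a surjection
$\ol S\to\ol B[\bar d]$. By Lemma~\ref{cond}(ii), the kernel of
$\ol B[x;\sigma,\delta]\to\ol B[\bar d]$ is generated by the elements
$xl-\bar dl$ with $l\in\ol L$. These lift to relations in $S$, because $L$ is
the conductor of $d$. Therefore $\ol S\cong\ol B[\bar d]$. It remains only to
reduce (\ref{intloc}) modulo $\pi$. \qed

\begin{theorem}\label{young}
Let $R=\cO(Y)$ and let $P$ be an $\cH$-prime of $R_F$. Then $\ol R/\ol P$ is a
domain and a maximal order, and $\mu_{\ol R}(\ol R/\ol P)\le|Y|$.
\end{theorem}

\proof Use induction on $|Y|$, the empty diagram being trivial. By
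Theorem~\ref{cgl} and Proposition~\ref{types}, $P$ has one of the three types.
In type 1 we have $P^\circ=I^\circ R$, and in type 2 we have
$P^\circ=I^\circ+xR$. In both cases $\ol P$ is completely prime of the same
type, and contracts to $\ol I$. In type 3 we use Lemma~\ref{special}.
Proposition~\ref{step} now applies to $\ol P$. \qed

\section{Domains defined by quantum minors are maximal orders}\label{s4}

A \textbf{Cauchon diagram} $C$ is a black and white colouring of the
$m\times n$ rectangle in which, for each black box, either all boxes to its
left or all boxes above it are black. Its graph has the white boxes as
vertices, together with a source to the right of each row and a sink below each
column. Consecutive vertices are joined by edges, directed leftwards in rows
and downwards in columns. A \textbf{path system} for $[I|J]$ is a family of
vertex-disjoint paths joining the sources in $I$ to the sinks in $J$. Let
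$\cI_C$ be the ideal of $\oqm$ generated by the quantum minors that have no
path system.

Cauchon's algorithm acts on a matrix $(x_{ij})$ by one step for each position
$(r,s)$, in decreasing lexicographic order. If $x_{rs}\ne0$, the step replaces
$x_{ij}$ by $x_{ij}-x_{is}x_{rs}^{-1}x_{rj}$ for all $i<r$ and $j<s$. Otherwise
it does nothing.

Let $\mathbb{T}_C$ be the quantum torus with a generator $T_{ij}$ for each
white box. Generators in a common row or column satisfy the first two relations
of (\ref{rel}), and all other pairs commute. Take the matrix with $T_{ij}$ in
the white boxes and $0$ in the black ones, undo the steps in increasing order,
and call the result $(\psi_C(X_{ij}))$. The following facts are known when $q$
is not a root of unity.
\begin{itemize}
\item[(P1)] The map $\psi_C$ defines a homomorphism $\oqm\to\mathbb{T}_C$. The
kernels $P_C$ are precisely the $\cH$-primes \cite{C2,Ca2}.
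\item[(P2)] The element $\psi_C([I|J])$ is a sum with one term for each path
system. This term is a power of $q$, determined by the system, times the
monomial $T^a$. Here $a_{ij}=1$ where a path turns from horizontal to vertical,
$a_{ij}=-1$ where a path turns from vertical to horizontal, and $a_{ij}=0$
elsewhere. Different systems give different exponents $a$ \cite{Ca1,Ca2}.
\item[(P3)] Order the ordered monomials lexicographically by their exponents,
starting with that of $X_{11}$. The leading monomial of each nonzero element of
$P_C$ is divisible by that of a quantum minor in $P_C$ \cite{Ca2}.
\end{itemize}
The homomorphism property and the formula in (P2) are identities with
coefficients in $\Z[q^{\pm1}]$. They therefore hold for all $\K$ and $q$.

\begin{theorem}\label{matrices}
For any field $\K$, any $q\in\K^*$ and any Cauchon diagram $C$, the algebra
$\oqm/\cI_C$ is a domain, a maximal order and a Cohen--Macaulay $\oqm$-module.
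\end{theorem}

\proof Let $R=\cO(Y)$ with $Y$ the whole rectangle, and let $P$ be the ideal
$P_C$ of $R_F$. By (P2), the quantum minors in $P$ are those with no path
system.

The leading coefficient of a quantum minor is $1$. The product of ordered
monomials $X^aX^{a'}$ is a power of $t$ times $X^{a+a'}$, plus a
$\Lambda$-combination of smaller monomials. So division by quantum minors can
be carried out over $\Lambda$, and (P3) shows that the quantum minors in $P$
generate $P^\circ$. (This use of (P3) also appears in \cite[Section 6]{LLN}.)
Thus $\ol P=\cI_C$, and Theorem~\ref{young} applies. The Cohen--Macaulay
property follows as in Section~\ref{s2}, since $\oqm$ is Auslander regular and
Cohen--Macaulay for every $q$ \cite{LS}. \qed

Over $F$, the generalised determinantal ideals are $\cH$-primes \cite{LR3}. By
the standard monomial basis \cite{LR2}, the set of quantum minors in such an
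ideal does not depend on the field or the parameter. So the rings treated in
\cite{LR1,LR4} are among those of Theorem~\ref{matrices}. We now show that, for
$q^2\ne1$, that theorem covers all domains defined by quantum minors.

\begin{lemma}\label{unitideal}
Suppose that $q^2\ne1$. If $[I|J]$ has a path system, then $\psi_C([I|J])$
generates the unit ideal of $\mathbb{T}_C$.
\end{lemma}

\proof The monomials in (P2) are common eigenvectors for conjugation by the
$T_{ij}$. It suffices to show that their systems of eigenvalues are distinct,
for then an ideal containing the sum contains each of its terms.

Let $a,a'$ be exponents of two path systems with the same eigenvalues, and put
$c=a-a'$. All row and column sums of $c$ vanish. Hence conjugation by $T_{ij}$
multiplies $T^c$ by $q^{2\epsilon_{ij}}$, where
\[
\epsilon_{ij}=c_{ij}+\sum_{l>j}c_{il}+\sum_{k>i}c_{kj}.
\]
Let $\ell$ be the order of $q^2$, with $\ell=0$ if the order is infinite. Then
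$\epsilon_{ij}\in\ell\Z$ at each white box, and $c_{ij}=0$ at each black box.
Decreasing induction gives $c_{ij}\in\ell\Z$ for all $(i,j)$.

At a white box, $\sum_{l\ge j}a_{il}$ is the number of paths starting at source
$i$, minus the number of paths leaving $(i,j)$ horizontally. Thus
$\sum_{l\ge j}c_{il}\in\{0,\pm1\}$. As $\ell\ne1$, all these sums vanish, and
so $c=0$. \qed

\begin{theorem}\label{converse}
Suppose that $q^2\ne1$, and let $P$ be a completely prime ideal of $\oqm$
generated by quantum minors. Then $P=\cI_C$ for a Cauchon diagram $C$. In
particular, $\oqm/P$ is a maximal order.
\end{theorem}

\proof Apply Cauchon's algorithm to the image $(x_{ij})$ of $(X_{ij})$ in
$D=\Frac(\oqm/P)$. Just before the step at $(r,s)$, the following hold. The
entries in positions up to $(r,s)$ satisfy (\ref{rel}). If $y$ is an entry in a
position after $(r,s)$ and $z$ precedes $y$, then $zy=qyz$ when they share a
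row or column, and $zy=yz$ otherwise. Indeed, a step with $x_{rs}=0$ clearly
preserves these statements. For a step with $x_{rs}\ne0$, use the isomorphism
$\theta$ modulo $\pi$, and note that $x_{is}x_{rs}^{-1}x_{rj}$ commutes with
each later entry in the same way as $x_{ij}$ does.

Suppose that $x_{rs}=0$ at its step. Then $(q-q^{-1})x_{is}x_{rj}=0$ for all
$i<r$ and $j<s$. So either all entries above $(r,s)$ or all entries to its left
vanish, and the remaining steps keep them zero. Hence the zero entries of the
final matrix form a Cauchon diagram $C$. The nonzero entries define a
homomorphism $\phi:\mathbb{T}_C\to D$. Undoing the steps shows that
$\phi\psi_C$ is the natural map $\oqm\to D$.

By (P2) and Lemma~\ref{unitideal}, a quantum minor lies in $P$ if and only if
it has no path system. So $P=\cI_C$. \qed

The description of $P$ fails for $q^2=1$. In that case $X_{11}$ generates a
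completely prime ideal of $\cO_q(M_{2,2})$ that is not of the form $\cI_C$.

\section{Quantum positroid varieties are maximal orders}\label{s5}

Let $m\le n$. For an $m$-subset $I$ of $\{1,\dots,n\}$, write $[I]$ for the
corresponding generator of $G=\oqg$, and $p_I$ for the classical Pl\"ucker
coordinate. Both are given degree one. Let $\rho$ be the shift $i\mapsto i+1$
modulo $n$.

We take the classical grassmannian over an algebraic closure of $\K$. Its
\textbf{positroid varieties} are the closures of the nonempty intersections of
$n$ Schubert cells, one for each cyclic shift of the standard flag. For such a
variety $\Pi$, let $\gamma(\Pi)$ be the least $I$, in the componentwise order,
with $p_I\ne0$ on $\Pi$. The letter $Z$ will denote a union of positroid
varieties. Let $\fa(Z)$ be its homogeneous ideal, taken to be the irrelevant
ideal if $Z$ is empty, and let $h(Z,e)$ be the codimension of $\fa(Z)$ in
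degree $e$. We use the following results of Knutson, Lam and Speyer.
\begin{itemize}
\item[(K1)] Positroid varieties include the Schubert varieties and are permuted
by $\rho$. Each is an intersection of cyclic shifts of Schubert varieties, and
an intersection of positroid varieties is a union of positroid varieties. The
ideal $\fa(\Pi)$ is generated by Pl\"ucker coordinates
\cite[Section 5, Theorem 5.15]{KLS}.
\item[(K2)] We have $\fa(Z_1)+\fa(Z_2)=\fa(Z_1\cap Z_2)$. This holds because
positroid varieties are compatibly Frobenius split \cite[Theorem 5.14]{KLS}.
The splitting lifts to the homogeneous coordinate ring, and characteristic zero
follows by semicontinuity \cite[Sections 1.1, 1.2, 1.6]{BK}.
\item[(K3)] If $\Pi'$ is maximal among the positroid varieties properly
contained in $\Pi$, then $\gamma(\rho^j\Pi)=\gamma(\rho^j\Pi')$ for some $j$.
\end{itemize}
To see (K3), recall that \cite{KLS} indexes $\Pi$ by an affine permutation $f$
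with $i\le f(i)\le i+n$. The permutation $f'$ of $\Pi'$ covers $f$ in the
Bruhat order. So it is obtained by exchanging the values at positions $a<b$,
with $a\not\equiv b$, and at their translates by $n\Z$. Since
$b\le f'(b)=f(a)\le a+n$, we have $b<a+n$. Hence the set
$\{f(i):i<a,\ f(i)\ge a\}$ is unchanged. Modulo $n$, this set indexes the least
nonvanishing coordinate for the order starting at $a$.

Let $\cG$ be the quantum grassmannian over $\Lambda$, with parameter $t$. The
standard monomial basis \cite{LR2} shows that $\cG$ is free over $\Lambda$ and
that $\ol\cG=G$. The algebra $G$ is noetherian \cite{LR2}. We need three more
known facts.
\begin{itemize}
\item[(G1)] The $[I]$ such that $p_I$ vanishes on $\Pi$ generate a completely
prime ideal $P_\Pi$ of $\cG_F$ \cite[Sections 10, 11]{LLN}.
\item[(G2)] In $E=\cG/P_\Pi^\circ$, the element $\gamma=[\gamma(\Pi)]$ commutes
with each $[I]$ up to a power of $t$. The ring $E[\gamma^{-1}]$ is a skew
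Laurent extension of a ring $E_0=\cO(Y)/P^\circ$ as in Section~\ref{s3}, with
parameter $t^{-1}$. The ring $E_0$ embeds in a quantum torus over $\Lambda$. If
$p_I\neq0$ on $\Pi$, then $[I]\gamma^{-1}\in E_0$ becomes a nonempty sum of
distinct monomials with coefficients of the form $\pm t^i$. See \cite{LLR} and
\cite[Sections 4, 5, 9]{LLN}.
\item[(G3)] There is a $\Lambda$-linear bijection $\rho:\cG\to\cG$ that shifts
column weights, such that $\rho([I])=[\rho I]$ and $\rho(fg)=\rho(f)\rho(g)$
hold up to powers of $t$, for weight vectors $f,g$. This is the cocycle twist
of Launois and Lenagan \cite{LL}. (Their cocycle involves a root $p$ of
$p^m=t^2$. Multiplying it by the coboundary $p^{\alpha_n\beta_n}$ leaves only
powers of $t^2$.)
\end{itemize}

By (G2), Theorem~\ref{young} applied with $q^{-1}$, and (M2), the ring
$\ol E[\gamma^{-1}]$ is a domain and a maximal order. Let $\fq_\Pi$ be the
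kernel of $G\to\ol E[\gamma^{-1}]$. It is graded by weights, and it is the
smallest completely prime ideal that contains $\ol{P_\Pi}$ but not $\gamma$. By
the last part of (G2), $[I]\in\fq_\Pi$ if and only if $p_I$ vanishes on $\Pi$.

\begin{lemma}\label{incl}
We have $\rho(\fq_\Pi)=\fq_{\rho\Pi}$. If $\Pi'\subseteq\Pi$, then
$\fq_\Pi\subseteq\fq_{\Pi'}$.
\end{lemma}

\proof By (G3), $\rho(\fq_\Pi)$ is a graded ideal whose factor ring has no
homogeneous zero divisors, so it is completely prime. It contains
$\rho(\ol{P_\Pi})=\ol{P_{\rho\Pi}}$, and it does not contain
$[\gamma(\rho\Pi)]$. Hence $\rho(\fq_\Pi)\supseteq\fq_{\rho\Pi}$. Repeating
this $n$ times and comparing dimensions in each degree gives equality.

For the second assertion, we may assume that $\Pi'$ is as in (K3). After
applying a power of $\rho$, we may also assume that $\gamma(\Pi)=\gamma(\Pi')$.
Then $\fq_{\Pi'}$ contains $\ol{P_\Pi}$ but not $[\gamma(\Pi)]$, so it contains
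$\fq_\Pi$. \qed

Let $\fq(Z)$ be the intersection of the $\fq_\Pi$ with $\Pi\subseteq Z$, or the
irrelevant ideal if $Z$ is empty. By Lemma~\ref{incl}, it is enough to
intersect over the components of $Z$. Let $h_q(Z,e)$ be the codimension of
$\fq(Z)$ in degree $e$. The next proof adapts the hyperplane section argument
of classical standard monomial theory.

\begin{lemma}\label{hilbert}
(i) We have $h_q(Z,e)\ge h(Z,e)$, with equality if $Z$ is a positroid variety.

\noindent(ii) For each $\Pi$ there is a union $Z''$ with
$\fq_\Pi+[\gamma(\Pi)]G=\fq(Z'')$.

\noindent(iii) If $h_q=h$ for $Z_1$ and $Z_2$, then $h_q=h$ for $Z_1\cap Z_2$,
and $\fq(Z_1)+\fq(Z_2)=\fq(Z_1\cap Z_2)$.
\end{lemma}

\proof The inequality in (i) is clear if $e=0$ or $Z$ is empty. Otherwise, let
$I$ be lexicographically first with $p_I\ne0$ on $Z$. Let $Z'$ be the union of
the components on which $p_I\ne0$, and let $Z''$ be the zero set of $p_I$ in
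$Z$. The coordinates up to and including $p_I$ generate the ideal of a union
$W$ of Schubert varieties, and $Z''=Z\cap W$. So $Z''$ is a union of positroid
varieties, and $\fa(Z'')=\fa(Z)+(p_I)$ by (K2). Therefore
\[
h(Z,e)=h(Z',e-1)+h(Z'',e).
\]
On the quantum side, multiplication by $[I]$ embeds $G/\fq(Z')$ in
$\fq(Z'')/\fq(Z)$, because the $\fq_\Pi$ are completely prime. Thus
\begin{equation}\label{ineq}
h_q(Z,e)\ge h_q(Z',e-1)+h_q(Z'',e).
\end{equation}
Induction on $e$, and on the number of positroid varieties in $Z$, gives
$h_q\ge h$.

In the other direction,
\[
h_q(\Pi,e)\le\dim_\K(G/\ol{P_\Pi})_e=\dim_F(\cG_F/P_\Pi)_e\le h(\Pi,e).
\]
The equality holds because $E$ is torsion-free. For the last inequality,
specialise the generators of $P_\Pi$ at $t=1$ and use (K1); ranks can only drop
under specialisation. This proves (i). It also forces equality in (\ref{ineq})
when $Z=Z'=\Pi$, and this is (ii).

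For (iii), we have $\fq(Z_1)\cap\fq(Z_2)=\fq(Z_1\cup Z_2)$ and
$\fq(Z_1)+\fq(Z_2)\subseteq\fq(Z_1\cap Z_2)$. So, in each degree,
\begin{align*}
h_q(Z_1)+h_q(Z_2)&\ge h_q(Z_1\cup Z_2)+h_q(Z_1\cap Z_2)\\
&\ge h(Z_1\cup Z_2)+h(Z_1\cap Z_2)=h(Z_1)+h(Z_2),
\end{align*}
by (i) and (K2). Equality holds throughout, and both assertions follow. \qed

\begin{theorem}\label{positroid}
Let $\K$ be any field, let $q\in\K^*$ and let $\Pi$ be a positroid variety. Let
$\cI_\Pi$ be the ideal of $\oqg$ generated by the $[I]$ such that $p_I$
vanishes on $\Pi$. Then $\oqg/\cI_\Pi$ is a domain and a maximal order. It has
the same Hilbert function as the homogeneous coordinate ring of $\Pi$.
\end{theorem}

\proof We first show that the inclusion $\cI_\Pi\subseteq\fq_\Pi$ is an
equality. If $\Pi$ is a Schubert variety, then $G/\cI_\Pi$ has the same
standard monomial basis as in the classical case \cite{LR2}, so equality
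follows from Lemma~\ref{hilbert}(i). By (G3) and Lemma~\ref{incl}, it holds for
cyclic shifts of Schubert varieties. In general $\Pi$ is an intersection of
such shifts, and Lemma~\ref{hilbert}(iii) shows that $\fq_\Pi$ is the sum of
their ideals. Hence $\fq_\Pi=\cI_\Pi$.

Thus $S=G/\cI_\Pi$ is a noetherian domain with the stated Hilbert function. The
element $\gamma=[\gamma(\Pi)]$ is nonzero and normal in $S$, and
$S[\gamma^{-1}]=\ol E[\gamma^{-1}]$ is a maximal order. By
Lemma~\ref{hilbert}(ii), $\gamma S$ is a finite intersection of completely
prime ideals, each generated by some of the $[I]$. The automorphism associated
with $\gamma$ rescales each $[I]$, so it preserves these ideals. By (M3), $S$
is a maximal order. \qed

When $q$ is not a root of unity, the $\cH$-primes of $\oqg$ other than the
irrelevant ideal are as numerous as the positroid varieties \cite{LLR}. They
are therefore exactly the ideals $\cI_\Pi$. So every $\cH$-prime factor of
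$\oqg$ is a maximal order. Moreover, every $\cH$-prime is generated by quantum
Pl\"ucker coordinates, without the transcendence hypothesis of \cite{LLN}.

\end{document}
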